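# Evaluation modules for the $q$-tetrahedron algebra by gluing two triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito, Rosengren and Terwilliger classified the evaluation modules of the $q$-tetrahedron algebra, and computed the action of the generators on 24 bases and the transition matrices between these bases. We give a short proof from the defining relations. Two faces of the tetrahedron that share an edge differ by a diagonal matrix, one relation determines that matrix, and the other relations follow formally. We also deduce their theorems on exchangers and on Leonard pairs of $q$-Racah type.

## 1. The theorem

Let $\mathbb F$ be a field, let $q\in\mathbb F^\times$ not be a root of unity, and let $d\ge1$. Write
$$[n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad \langle u,v\rangle=\frac{uv-vu}{q-q^{-1}},\qquad \{u,v\}=\frac{quv-q^{-1}vu}{q-q^{-1}}.$$
We write $u\to v$ if $\{u,v\}=1$, and call $(u,v,w)$ a *triangle* if $u\to v\to w\to u$.

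The algebra $\boxtimes_q$ of [IT] has generators $x_{ij}$, where $i,j\in\mathbb Z_4$ and $j-i\in\{1,2\}$. Its relations are:

- $x_{r,r+2}x_{r+2,r}=1$;
- the four *faces* $(x_{r,r+1},x_{r+1,r+2},x_{r+2,r})$ are triangles;
- $u^3v-[3]u^2vu+[3]uvu^2-vu^3=0$ for $u=x_{r,r+1}$, $v=x_{r+2,r+3}$ (the $q$-Serre relations).

Adding 1 to all indices is an automorphism $\rho$, which we call *rotation*.

Call an operator on a space of dimension $d+1$ *standard* if its eigenvalues are $\lambda_n=q^{d-2n}$, $0\le n\le d$. An *evaluation module* of diameter $d$ is an irreducible module of dimension $d+1$ on which all generators are standard.

**The 24 bases.** Let $[k,l]$ be the sequence of eigenlines of $x_{kl}$ for $\lambda_0,\dots,\lambda_d$, and let $[l,k]$ be the reversed sequence. The partial sums of $[k,l]$ form the *flag at $k$*; we shall see that it does not depend on $l$. Choose a vector $\eta_k$ spanning the line of this flag, and a linear form $\eta_k^*$ whose kernel is its hyperplane. Put $p_{ij}=\eta_j^*(\eta_i)$.

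For $\{i,j,k,l\}=\mathbb Z_4$, the basis $[i,j,k,l]$ consists of vectors $v_0,\dots,v_d$ on the successive lines of $[k,l]$ with $\sum v_n=\eta_j$. Matrices are indexed by $0,\dots,d$. The columns of a transition matrix express the new basis in the old one.

**The matrices.** Put
$$e_n=q^d-q^{2n-d-2},\quad f_n=q^{-d}-q^{2n-d},\quad \mu_n=q^{d-2n+1},\quad g_n=1-t\mu_n,\quad h_n=1-t/\mu_n .$$
Call $t$ *admissible* if $t\notin\{0,\mu_1,\dots,\mu_d\}$. This is equivalent to $t\,g_1\cdots g_d\neq0$. The $n$th *upper* and *lower* entries of a matrix are those in positions $(n-1,n)$ and $(n,n-1)$.

- $Z=(\delta_{m+n,d})$, $K=\operatorname{diag}(\lambda_n)$, $D(t)=\operatorname{diag}(g_1\cdots g_n)$ and $\mathcal D(t)=\operatorname{diag}(t^nq^{n(d-1)})$.
- $E$, $F(t)$, $G(t)$, $L(t)$ are upper bidiagonal with diagonal $K^{-1}$. Their upper entries are $e_n$, $tq^{1-d}e_n$, $g_ne_n$, $e_n/g_n$ respectively.
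- $W$ is lower bidiagonal with diagonal $K^{-1}$ and lower entries $f_n$.
- $S(t)$ is tridiagonal with upper entries $h_ne_n$, lower entries $-tf_n/\mu_n$ and row sums $q^d$.
- $T$ is lower triangular, with $T_{mn}=(-1)^nq^{n(1-m)}\prod_{s=0}^{n-1}[m-s]/[s+1]$.
- $M(t)$ has $M_{mn}=0$ for $m>n+1$, and
$$M_{n+1,n}=\frac{tq^{-1}(1-q^{2n+2})}{h_{n+1}},\qquad M_{mn}=\frac{q^{2n-d}\,h_0h_{d+1}}{h_mh_{m+1}\cdots h_{n+1}}\prod_{s=m}^{n-1}(1-q^{2s-2d})\quad(m\le n).$$
Here $h_0$ and $h_{d+1}$ are cancelled whenever they occur in the denominator.

The row sums of $E$ are $q^d$, and those of $W$ are $q^{-d}$.

A bar replaces $q$ by $q^{-1}$, and $X^\dagger=Z\bar XZ$. The substitution $(q,n)\mapsto(q^{-1},d+1-n)$ swaps $e_n$ with $f_n$ and fixes $\mu_n$. So $\dagger$ fixes $K$, and it exchanges upper with lower entries while swapping $e_n$ and $f_n$. For example, $E^\dagger=W$.

**Theorem** (Ito–Rosengren–Terwilliger [IRT, §9 and Theorems 11.1, 13.1, 13.2]).

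**(A)** *The evaluation modules of diameter $d$ are, up to isomorphism, pairwise non-isomorphic modules $V_d(t)$, one for each admissible $t$. Twisting $V_d(t)$ by $\rho$ gives $V_d(t^{-1})$.*

**(B)** *The 24 bases of $V_d(t)$ exist, and the generators act on them as follows.*

| basis | $x_{01}$ | $x_{12}$ | $x_{23}$ | $x_{30}$ | $x_{02}$ | $x_{31}$ |
|---|---|---|---|---|---|---|
| $[0,1,2,3]$ | $S(t^{-1})^\dagger$ | $E$ | $K$ | $G(t)^\dagger$ | $L(t)$ | $W$ |
| $[1,0,2,3]$ | $S(t^{-1})$ | $G(t)$ | $K$ | $W$ | $E$ | $L(t)^\dagger$ |
| $[2,0,1,3]$ | $E$ | $\bar F(t)$ | $ZF(t^{-1})Z$ | $W$ | $ZM(t)Z$ | $K^{-1}$ |

*The generators $x_{20},x_{13}$ are the inverses of $x_{02},x_{31}$, and in the last row $x_{20}=\bar M(t^{-1})$. Two rules give all $3\cdot4\cdot2$ bases: rotating all indices replaces $t$ by $t^{-1}$, and swapping the last two indices of the basis conjugates by $Z$.*

**(C)** *The transition matrices from $[i,j,k,l]$ are:*

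- *to $[i,j,l,k]$, the matrix $Z$;*
- *to $[i,k,j,l]$, the matrix $(p_{kl}/p_{jl})\,T$ if $j,k,l$ are in cyclic order, and $(p_{kl}/p_{jl})\,\bar T$ otherwise;*
- *to $[j,i,k,l]$, the matrix $(p_{il}/p_{jl})\,\Delta$. Here $\Delta=D(t),\ \bar D(t)^{-1},\ \mathcal D(t)$ for $[i,j,k,l]=[0,1,2,3],\ [0,1,3,2],\ [0,2,1,3]$ respectively. The other cases follow by taking inverses and rotating.*

### Previous proofs, and what is new

In [IRT], the existence of $V_d(t)$ is a "routine (but tedious)" check of the twenty defining relations on explicit matrices. The classification, and the matrices $L(t)^\dagger$ and $M(t)$, are obtained by imposing the relations on unknown matrices. These calculations are not printed. The proof also imports the structure theory of $\boxtimes_q$-modules from [IT], and bases and transition matrices for $U_q(\mathfrak{sl}_2)$ from [T13]. I know of no other proof of the whole theorem.

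Part (A) can also be approached through the Chari–Pressley classification [CP] and its transfer to $\boxtimes_q$ [IT, M]. Yang [Y] treats twisting in that generality. Terwilliger [T21] uses triangles, which he calls equitable triples, to build the more general "$t$-segregated" modules from tridiagonal pairs of $q$-Racah type.

What is new here is the proof, in §§2–5. It quotes no results and includes its calculations. We glue two copies of one triangle along an edge, so that half of the arrows hold by construction and the other half follow from Lemma 2. The classification reduces to one first-order recurrence. The field need not be algebraically closed.

Several ingredients are known, and we reprove them. Lemma 1 is the equitable form of the simple $U_q(\mathfrak{sl}_2)$-modules [ITW, T13]. Reading the relations as bidiagonality and tridiagonality comes from [IT]. The identities (1) and (4) appear in [IRT]. There (4) is derived from the finished module, whereas here it is used to construct it.

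## 2. Two lemmas

**Lemma 1.** *$(E,K,W)$ is a triangle. Conversely, any triangle $(u,v,w)$ with $v$ standard equals $(E,K,W)$ in some basis. This basis is determined up to a common scalar by $u$ and $v$.*

*Proof.* Diagonalize $v=K$, and write $u=K^{-1}+U$ and $w=K^{-1}+Y$. The relations $u\to K\to w$ say that
$$qUK=q^{-1}KU,\qquad qKY=q^{-1}YK.$$
Equivalently, $U$ has only upper entries $u_n$, and $Y$ has only lower entries $w_n$. The same two equations cancel the cross terms in $\{w,u\}$, leaving $K^{-2}+\{Y,U\}$.

Put $\pi_n=u_nw_n$ and $\pi_0=\pi_{d+1}=0$. Then $w\to u$ says that
$$q\pi_n-q^{-1}\pi_{n+1}=(q-q^{-1})(1-q^{4n-2d})\qquad(0\le n\le d).$$
The sequence $e_nf_n=1-(1+q^{-2d-2})q^{2n}+q^{4n-2d-2}$ satisfies this recurrence and vanishes at $n=0$ and $n=d+1$. So $w\to u$ holds exactly when $u_nw_n=e_nf_n$ for $1\le n\le d$. These products are nonzero. Hence we can rescale the basis to make $u_n=e_n$, uniquely up to a common scalar, and then $w_n=f_n$. ∎

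In such a triangle, therefore, all three operators are standard, $u$ and $v$ do not commute, and they determine $w$. The triangle acts irreducibly, since a $K$-invariant subspace is spanned by basis vectors and $e_nf_n\ne0$ for $1\le n\le d$.

Rearranging the relation $u\to v$ gives
$$\langle u,v\rangle=q(1-uv)=q^{-1}(1-vu).\tag{1}$$

**Lemma 2.** *Let $u\to v$ with $u,v$ invertible, and let $N$ be a scalar multiple of $\langle u,v\rangle$. Then*
$$u+N\to v,\qquad u+N\to u^{-1},\qquad u\to v+N,\qquad v^{-1}\to v+N.$$

*Proof.* We have $u(1-vu)=(1-uv)u$ and $(1-vu)v=v(1-uv)$. By (1), these give $\{u,N\}=0$ and $\{N,v\}=0$. Multiplying on both sides by $u^{-1}$, respectively $v^{-1}$, gives $\{N,u^{-1}\}=0$ and $\{v^{-1},N\}=0$. Now use bilinearity. ∎

## 3. Proof of (A)

### Existence

Let $t$ be admissible and put $D=D(t)$. Define two faces by
$$(x_{12},x_{23},x_{31})=(E,K,W),\qquad (x_{02},x_{23},x_{30})=D\,(E,K,W)\,D^{-1}.\tag{2}$$
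Let $x_{20},x_{13}$ be the inverses of $x_{02},x_{31}$.

Abbreviate $u=x_{02}$ and $w=x_{31}$. Passing from $u$ to $x_{12}$, or from $w$ to $x_{30}$, multiplies the $n$th off-diagonal entry by $1-t\mu_n$. Since $\lambda_n-\lambda_{n-1}=-(q-q^{-1})\mu_n$, this says that
$$\begin{aligned}x_{12}&=u+t\langle u,K\rangle=u+tq^{-1}(1-Ku),\\ x_{30}&=w+t\langle K,w\rangle=w+tq^{-1}(1-wK).\end{aligned}\tag{3}$$
Define the last generator by
$$x_{01}=wKu+qt^{-1}(1-wu).$$
Substituting (3) into $\langle w,x_{12}\rangle=q(1-wx_{12})$ and $\langle x_{30},u\rangle=q(1-x_{30}u)$ gives the first line of the following system:
$$\begin{aligned}
x_{01}&=x_{31}+t^{-1}\langle x_{31},x_{12}\rangle&&=x_{02}+t^{-1}\langle x_{30},x_{02}\rangle,\\
x_{12}&=x_{02}+t\,\langle x_{02},x_{23}\rangle&&=x_{13}+t\,\langle x_{01},x_{13}\rangle,\\
x_{23}&=x_{13}+t^{-1}\langle x_{13},x_{30}\rangle&&=x_{20}+t^{-1}\langle x_{12},x_{20}\rangle,\\
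x_{30}&=x_{20}+t\,\langle x_{20},x_{01}\rangle&&=x_{31}+t\,\langle x_{23},x_{31}\rangle.
\end{aligned}\tag{4}$$
Call the two formulas for $x_{r,r+1}$ $(\mathrm a_r)$ and $(\mathrm b_r)$. So far we have $(\mathrm a_0)$ and $(\mathrm b_0)$, and by (3) also $(\mathrm a_1)$ and $(\mathrm b_3)$. Lemma 2 turns these into the six missing arrows:

- $(\mathrm a_0)$ gives $x_{01}\to x_{12}$ and $x_{01}\to x_{13}$;
- $(\mathrm b_0)$ gives $x_{30}\to x_{01}$ and $x_{20}\to x_{01}$;
- $(\mathrm a_1)$ gives $x_{12}\to x_{20}$;
- $(\mathrm b_3)$ gives $x_{13}\to x_{30}$.

Thus all four faces are triangles. By Lemma 1, all generators are standard and the action is irreducible.

Next write $(\mathrm a_1)$ as $x_{12}=x_{02}+tq(1-x_{02}x_{23})$. Left multiplication by $x_{20}$ turns it into $x_{20}x_{12}-1=tq(x_{20}-x_{23})$, which is $(\mathrm b_2)$ by (1). Rotating this argument shows that $(\mathrm a_r)\Leftrightarrow(\mathrm b_{r+1})$ for every $r$. Hence all of (4) holds.

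In an eigenbasis where $x_{r+2,r+3}=K$, one of the two generators on the right of $(\mathrm a_r)$ is upper bidiagonal and the other is lower bidiagonal. So $X=x_{r,r+1}$ is tridiagonal. The $(m,n)$ entry of $K^3X-[3]K^2XK+[3]KXK^2-XK^3$ is therefore
$$(\lambda_m-q^2\lambda_n)(\lambda_m-\lambda_n)(\lambda_m-q^{-2}\lambda_n)X_{mn}=0 .$$
This proves the $q$-Serre relations. We have constructed an evaluation module $V_d(t)$.

### Classification

Take any evaluation module and apply Lemma 1 to the two faces containing $x_{23}$. This gives (2) for some invertible diagonal matrix $D$.

Put $\gamma_n=D_{nn}/D_{n-1,n-1}$, and let $u_n=e_n/\gamma_n$ be the upper entries of $x_{02}$. Then $N=x_{12}-x_{02}$ has only the upper entries $(\gamma_n-1)u_n$. The relation $x_{12}\to x_{02}^{-1}$ says that $qx_{02}N=q^{-1}Nx_{02}$. Its $(n-1,n+1)$ entry, divided by $u_nu_{n+1}$, is
$$q(\gamma_{n+1}-1)=q^{-1}(\gamma_n-1)\qquad(1\le n<d).$$
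Hence $\gamma_n=1-t\mu_n$ for some $t$.

All $\gamma_n$ are nonzero. Also $t\ne0$, since otherwise $x_{12}=x_{02}$ would commute with $x_{20}$, contrary to Lemma 1. So $t$ is admissible, and seven generators act as on $V_d(t)$. So does $x_{01}$, because it is determined by $x_{12}$ and $x_{20}$.

The brackets in (4) are nonzero, so the module determines $t$. Rotating (4) replaces $t$ by $t^{-1}$, which proves the claim about twisting. ∎

## 4. Proof of (B)

### The bases

Let $j,k,l$ be in cyclic order. By Lemma 1 there is a basis $(v_n)$ in which
$$(x_{jk},x_{kl},x_{lj})=(E,K,W).\tag{5}$$
The matrix $E$ is upper triangular with diagonal $\lambda_d,\dots,\lambda_0$. So $[k,j]$ and $[k,l]$ have the same partial sums. Any two edges at $k$ arise in this way, so the flag at $k$ is well defined.

Since $E$ has row sums $q^d$, the vector $\sum v_n$ spans the first line of $[j,k]$. Thus, up to a scalar, **$[i,j,k,l]$ is the basis in which (5) holds**, and $[i,j,l,k]$ is its reversal.

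This proves the existence of the bases and the reversal rule. The rotation rule follows from (A). It remains to check the three rows of the table.

### Rows 1 and 2

By (5), these rows are the matrices of §3 and their conjugates $D^{-1}(\cdot)D$. All columns except $x_{01}$ can be read from (2).

By $(\mathrm a_0)$ and $(\mathrm b_0)$, the generator $x_{01}$ is $W+t^{-1}H$ in row 1 and $E+t^{-1}H$ in row 2, where $H=\langle W,E\rangle=q(1-WE)$. The matrix $H$ is tridiagonal, with
$$\text{upper entries }-e_n/\mu_n,\qquad\text{lower entries }-f_n/\mu_n,\qquad\text{row sums }0.\tag{6}$$
Hence $E+sH=S(s)$ and $W+sH=S(s)^\dagger$ for every scalar $s$.

### Row 3

Here $x_{13}=K$. By (5), $(\mathrm b_1)$ and $(\mathrm a_2)$,
$$x_{01}=E,\qquad x_{12}=K+t\langle E,K\rangle,\qquad x_{23}=K+t^{-1}\langle K,W\rangle,\qquad x_{30}=W.\tag{7}$$
The matrix $\langle E,K\rangle$ has only the upper entries $-\mu_ne_n=q^{d-1}\bar e_n$, and $\langle K,W\rangle$ has only the lower entries $-\mu_nf_n$. So $x_{12}=\bar F(t)$ and $x_{23}=\bar F(t^{-1})^\dagger=ZF(t^{-1})Z$.

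By (1), the identities $(\mathrm b_0)$ and $(\mathrm a_3)$ read
$$(q\bar E-t)\,Zx_{02}Z=q-tZEZ,\qquad (q^{-1}E-t^{-1})\,x_{20}=q^{-1}-t^{-1}Z\bar EZ.$$
The second equation is the first with $q$ and $t$ inverted. So it suffices to solve the first for $X=Zx_{02}Z$. Dividing row $m$ by $\mu_m$ gives
$$h_mX_{mn}-(1-q^{2m-2d})X_{m+1,n}=\begin{cases}tq^{-1}(1-q^{2m})&m=n+1,\\ q^{2m-d}-tq^{-1}&m=n,\\ 0&\text{otherwise.}\end{cases}$$

Suppose first that $t\neq q^{\pm(d+1)}$, so that $h_0,\dots,h_{d+1}$ are nonzero. This triangular system then has a unique solution. The matrix $M(t)$ satisfies the equations with $m\ne n$ directly from its definition. The equation with $m=n$ is the identity
$$q^{2n-d}h_0h_{d+1}=(q^{2n-d}-tq^{-1})h_{n+1}+tq^{-1}(1-q^{2n-2d})(1-q^{2n+2}),$$
in which both sides equal $q^{2n-d}(1-tq^{d+1}-tq^{-d-1}+t^2)$. Thus $x_{02}=ZM(t)Z$ and $x_{20}=\bar M(t^{-1})$.

For the two excluded values, note that $x_{20}=L(t)$ in the basis $[2,3,0,1]$, by row 1. The transition from that basis to $[2,0,1,3]$ is determined up to a scalar by the face $(x_{30},x_{01},x_{13})=(E,K,W)$, so it can be taken independent of $t$. Both sides of our two formulas are therefore rational in $t$, with no admissible pole. They agree at infinitely many $t$, hence at every admissible $t$. ∎

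## 5. Proof of (C)

The transition $Z$ was found in §4. For $i\ne j$ we have $p_{ij}\neq0$, since $\eta_i$ spans the last line of $[j,i]$. Applying $\eta_l^*$ and $\eta_k^*$ to $\sum v_n=\eta_j$ shows that the end vectors of $[i,j,k,l]$ are
$$v_0=\frac{p_{jl}}{p_{kl}}\,\eta_k,\qquad v_d=\frac{p_{jk}}{p_{lk}}\,\eta_l.\tag{8}$$

**The transition to $[j,i,k,l]$.** It is diagonal, and its $(0,0)$ entry is $p_{il}/p_{jl}$ by (8). So it suffices to find it up to a scalar.

- From $[0,1,2,3]$ it is $D(t)$, by (2).
- From $[0,1,3,2]$ it is therefore $ZD(t)Z$. This is proportional to $\bar D(t)^{-1}$, because $g_{d+1-n}=\bar g_n$.
- From $[0,2,1,3]$, it changes the matrix of $x_{01}$ from $F(t^{-1})$ to $E$, by (B). So consecutive diagonal entries have ratio $tq^{d-1}$, which gives $\mathcal D(t)$.

**The transition $X$ to $[i,k,j,l]$.** By (8), the new basis begins with $(p_{kl}/p_{jl})\eta_j$. Hence $X_{m0}=p_{kl}/p_{jl}$ for all $m$.

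If $j,k,l$ are in cyclic order, then by (5) the matrix of $x_{kl}$ changes from $K$ to $ZEZ$. The equation $KX=XZEZ$ reads
$$X_{m,n+1}=\frac{\lambda_m-\lambda_n}{q^d-\lambda_{n+1}}X_{mn}=-q^{1-m}\frac{[m-n]}{[n+1]}X_{mn}.$$
So $X=(p_{kl}/p_{jl})T$. In the other case the matrix of $x_{lk}$ changes from $\bar K$ to $Z\bar EZ$, which gives the same recurrence with $q$ inverted. ∎

This completes the proof of the theorem.

## 6. Two consequences

We now deduce the theorems of [IRT, §§15–17] on exchangers and Leonard pairs.

### Exchangers

An *exchanger* of $V_d(t)$ is an invertible map $\mathcal X$ with $\mathcal Xx_{ij}\mathcal X^{-1}=x_{i+2,j+2}$ for all generators. By (B) and (5), the exchangers are exactly the maps sending a given basis $[i,j,k,l]$ to a nonzero multiple of $[i+2,j+2,k+2,l+2]$. So they exist and are unique up to a scalar.

Put $\kappa=q^{-d(d-1)/2}$. Let $\mathcal X_r$ have matrix $\kappa\,\mathcal D(t^{(-1)^r})Z$ in the basis $[r,r+2,r+1,r+3]$.

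**Corollary 1.** *Each $\mathcal X_r$ is an exchanger, and*
$$\mathcal X_{r+2}=\mathcal X_r,\qquad \mathcal X_r\eta_{r+2}=\kappa\frac{p_{r+2,r+3}}{p_{r,r+3}}\eta_r,\qquad \mathcal X_0^2=t^d,\qquad \mathcal X_0\mathcal X_1=(-1)^d.$$

In particular $\mathcal X_0=(-t)^d\mathcal X_1$. The scalar with which $\mathcal X_0$ maps $[i,j,k,l]$ to $[i+2,j+2,k+2,l+2]$ is the one with which it maps $\eta_j$ to $\eta_{j+2}$.

*Proof.* By (C), $\mathcal X_r$ maps its defining basis to $\kappa p_{r+2,r+3}/p_{r,r+3}$ times $[r+2,r,r+3,r+1]$. So it is an exchanger. An invertible map has the same matrix in a basis and in the image of that basis, which gives the first formula. Summing the basis vectors gives the second, and squaring the matrix gives the third.

The product $\mathcal X_0\mathcal X_1$ is therefore a scalar. The last column of $\mathcal X_1$ and (8) give $\mathcal X_1\eta_0=\kappa\frac{p_{30}p_{02}}{p_{20}p_{32}}\eta_2$. So the scalar is
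$$\kappa^2\,\frac{p_{23}p_{30}p_{02}}{p_{32}p_{03}p_{20}}.$$
Compare the last vectors of $[1,2,3,0]$ and $[1,3,2,0]$ using (8) and (C). This shows that the fraction equals $1/T_{dd}=(-1)^d\kappa^{-2}$. ∎

### Leonard pairs of $q$-Racah type

Let $a,b,c\in\mathbb F^\times$. Assume that $a^2,b^2\notin\{q^{2d-2},q^{2d-4},\dots,q^{2-2d}\}$, and that $abc$, $a^{-1}bc$, $ab^{-1}c$, $abc^{-1}$ are admissible. Put
$$\theta_n=a\lambda_n^{-1}+a^{-1}\lambda_n,\qquad \theta_n^*=b\lambda_n^{-1}+b^{-1}\lambda_n,\qquad \phi_n=e_nf_n(a^{-1}-b^{-1}c\mu_n)(b-ac^{-1}\mu_n).$$
These are the parameters of [IRT, §16] in our notation. The $\theta_n$ are distinct, the $\theta_n^*$ are distinct, and $\phi_1,\dots,\phi_d$ are nonzero.

The *Leonard pair of $q$-Racah type* with parameters $(a,b,c,d)$ is the pair $A,B$ given in some basis as follows:

- $A$ is lower bidiagonal with diagonal $\theta_d,\dots,\theta_0$ and lower entries 1;
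- $B$ is upper bidiagonal with diagonal $\theta_0^*,\dots,\theta_d^*$ and upper entries $\phi_n$.

This normal form comes from [T01, Theorem 1.9] and [H], and as in [IRT] it serves as the definition. Put $\Upsilon=q^{d+1}+q^{-d-1}$. The *$\mathbb Z_3$-symmetric completion* $C$ of the pair, and its dual $C'$, are determined by
$$\{A,B\}+[2]C=\{B,A\}+[2]C'=(c+c^{-1})\Upsilon+(a+a^{-1})(b+b^{-1}).$$

**Corollary 2.** *Let $t=abc^{-1}$. The space underlying $A,B$ has a unique $\boxtimes_q$-module structure isomorphic to $V_d(t)$ such that*
$$A=ax_{01}+a^{-1}x_{12},\qquad B=bx_{23}+b^{-1}x_{30}.\tag{9}$$
*On this module,*
$$C=cx_{30}+c^{-1}x_{01}+ab^{-1}\langle x_{30},x_{01}\rangle,\qquad C'=cx_{12}+c^{-1}x_{23}+ba^{-1}\langle x_{12},x_{23}\rangle.$$
*If $(v_n)$ is the basis $[1,3,0,2]$, then $A$ and $B$ are tridiagonal in the "compact" basis $(q^nb^nv_n)$, with these entries:*

| | lower | diagonal | upper |
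|---|---|---|---|
| $A$ | $c^{-1}(1-q^{-2n})$ | $(a+a^{-1})q^{d-2n}$ | $c(1-q^{2d-2n+2})$ |
| $B$ | $q^{-d-1}(1-q^{2n})$ | $(b+b^{-1})q^{2n-d}$ | $q^{d+1}(1-q^{2n-2d-2})$ |

*Proof.* Define $A,B$ on $V_d(t)$ by (9), and rotate (7) twice. Then $A$ is lower bidiagonal with diagonal $\theta_{d-n}$ and lower entries $f_n(a^{-1}-b^{-1}c\mu_n)$. Likewise $B$ is upper bidiagonal with diagonal $\theta_n^*$ and upper entries $e_n(b-ac^{-1}\mu_n)$. The product of these two entries is $\phi_n$, so rescaling the basis gives the normal form. This proves existence.

Two such module structures are conjugate by a map commuting with $A$ and $B$. That map is a polynomial in $A$ and also a polynomial in $B$, so it is diagonal. It is then scalar, because the lower entries of $A$ are nonzero. This proves uniqueness.

Rotating (7) three times gives the basis $[1,3,0,2]$. There $A$ and $B$ have the stated diagonals. The lower and upper entries of $A$ are $-a^{-1}t\mu_nf_n$ and $-at^{-1}\mu_ne_n$, and those of $B$ are $bf_n$ and $b^{-1}e_n$. The rescaling divides lower entries by $qb$ and multiplies upper entries by $qb$. This gives the table.

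Finally, by (6) the matrix $\{H,K\}$ has upper entries 0, lower entries $-[2]f_n$, and diagonal entries $q^{-1}f_n+qe_{n+1}=\Upsilon-[2]\lambda_n^{-1}$. So $\{H,K\}=\Upsilon-[2]W$. Row 2 of (B) and its rotation now give
$$\{x_{01},x_{23}\}=1+t^{-1}(\Upsilon-[2]x_{30}),\qquad \{x_{12},x_{30}\}=1+t(\Upsilon-[2]x_{01}).$$
Also $\{x_{12},x_{23}\}=1$ and $\{x_{01},x_{30}\}=1-[2]\langle x_{30},x_{01}\rangle$. Expanding $\{A,B\}$ by (9) gives the formula for $C$. Rotating twice and swapping $a$ with $b$ gives the formula for $C'$. ∎
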